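\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\br}{\mathfrak{b}}
\newcommand{\Tt}{\widetilde{T}}
\newcommand{\FC}{F^{\rm Corr}}
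\newcommand{\FG}{F^{\rm Gin}}
\newcommand{\ZG}{\mathcal{Z}^{\rm Gin}}
\newcommand{\Eel}{E^{\rm MF}}
\newcommand{\detz}{\mathrm{det}_\zeta}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Free energy of 2D plasmas with lattice-filled holes]{Full free-energy expansion for determinantal 2D plasmas with lattice-filled holes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the 2D Coulomb gas at $\beta=2$ in a quadratic potential, with macroscopic holes created by pinning unit charges on a lattice of the same density as the gas. For any lattice, and smooth holes of any number, shape and size, we expand the free energy up to $o(1)$, on average over translations of the lattice. The $\log N$ term is topological, and the constant term contains the $\zeta$-regularized determinant of the Laplacian in the holes. Both contributions of the holes equal $-2$ times those in the prediction of Jancovici--Manificat--Pisani and Zabrodin--Wiegmann. There is also an explicit surface term. For a square hole no average is needed, and we disprove the expansion recently conjectured for this model by Rougerie. The method also gives the asymptotics of the determinant of the discrete Laplacian in a smooth planar domain, averaged over translations.
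\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The free energy of the two-dimensional one-component plasma is known up to terms of order $N$ at all temperatures~\cite{LS,Ser}. The terms of order $\log N$ and $1$ are expected to be those of a conformal field theory. According to Jancovici, Manificat and Pisani~\cite{JMP} and to Zabrodin and Wiegmann~\cite{ZW}, they involve the Euler characteristic of the droplet and the determinant of a Laplacian. At the determinantal temperature $\beta=2$, expansions to this precision have been proved for radial potentials~\cite{BKS,ACC}, on closed surfaces~\cite{KMMW,Bou}, and for quadratic potentials with one point charge~\cite{BSY,BYY}. In these planar examples all holes of the droplet are round. See also~\cite{JV} for a gas confined by a hard wall.

Rougerie~\cite{Rou} proposed a model with any number of holes of any shape. It consists of $N$ mobile charges and $M\propto N$ unit charges pinned at $\bw=(w_1,\dots,w_M)$, with partition function and free energy
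\begin{equation}\label{eq:Z}
\cZ_N(\bw)=\int_{\C^N}\prod_{j<k}|z_j-z_k|^2\prod_{j=1}^N\Big(e^{-N|z_j|^2}\prod_{k=1}^M|z_j-w_k|^2\Big)\,dz,\qquad F_N=-\frac12\log\cZ_N .
\end{equation}
The pinned charges evenly fill a set $H$ at the density $N/\pi$ of the gas, for instance along a regular lattice. The droplet is then a disk with $H$ removed. Let $\FC_N=F_N-\Eel$ be the free energy minus its mean-field value, and let
\begin{equation}\label{eq:FGin}
\FG_N=-\frac N4\log N-\frac N2\Big(\frac{\log(2\pi^3)}2-1\Big)-\frac5{24}\log N-\frac{\zeta'(-1)}2-\frac{\log2\pi}4
\end{equation}
be its expansion when there is no pinned charge. The prediction of~\cite{JMP,ZW}, as applied to~\eqref{eq:Z} in~\cite{Rou}, is
\begin{equation}\label{eq:ZW}
\FC_N\simeq\FG_N+\frac1{24}\log\Big(1+\frac{|H|}\pi\Big)-\frac{\chi(H)}{24}\log N+\frac14\log\detz\Delta_H+\mathrm{const}\cdot\chi(H).
\end{equation}
Here $\Delta_H$ is the Dirichlet Laplacian and $\chi(H)$ the Euler characteristic, which is the number of holes when these are simply connected. Two consequences of~\eqref{eq:ZW} are proved in~\cite{Rou}: small, well-separated holes can be moved freely, and their contributions add up. The contribution of a hole was left open, and with it the value of the topological term.

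We compute this contribution when the pinned charges lie on a lattice. After removing an explicit electrostatic energy and averaging over translations of the lattice, the last three terms of~\eqref{eq:ZW} are replaced by
\begin{equation}\label{eq:ours}
-\frac12\sqrt{\frac N\pi}\int_{\partial H}\sigma(n)\,ds+\frac{\chi(H)}{12}\log N-\frac12\log\detz\Delta_H+\mathrm{const}\cdot\chi(H).
\end{equation}

\medskip

\noindent$\bullet$ The $\sqrt N$ term is a surface energy. It depends on the normal $n$ through an explicit lattice sum.

\smallskip

\noindent$\bullet$ The $\log N$ term counts the holes, as hoped in~\cite{Rou}. Its coefficient has the opposite sign to the predicted one and is twice as large.

\smallskip

\noindent$\bullet$ The determinant is multiplied by the same factor $-2$. The holes thus carry a field theory of central charge $-2$, like that of spanning trees, instead of the Gaussian free field of central charge $1$.

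\medskip

The heuristic reason is the following. The prediction~\eqref{eq:ZW} assumes that a potential barrier of height $\propto N$ keeps particles out of the holes, as happens for the point charge of~\cite{BSY}. Charges pinned at density $N/\pi$ exactly neutralize the background, so no such barrier forms. The holes then resemble the weakly confining regions studied in~\cite{BGNW}. We neither prove nor contradict~\eqref{eq:ZW} for holes with a barrier.

As in~\cite{Rou}, we start from the Gram determinant of the coherent states at the pinned points. In our case these form a piece of a von Neumann lattice~\cite{Per}. The Gram matrix is then a two-dimensional Toeplitz matrix, and its symbol has a zero. The proof has two parts.

\medskip

\noindent(i) The usual expansion of the determinant in loops has signs and does not converge absolutely. We sum it exactly along each lattice line, using Rogers--Szeg\H{o} polynomials. The result is a \emph{positive} loop measure.

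\smallskip

\noindent(ii) After averaging over translations, a loop contributes the area of the set of positions at which it fits in the hole. For small loops the topological term comes from the area of their convex hull. Large loops are Brownian and produce $\detz\Delta_H$.

\medskip

The geometric idea in (ii) comes from the work of Kac~\cite{Kac54,Kac66}, Widom~\cite{Wid} and Roccaforte~\cite{Roc}; their determinant asymptotics concern regular symbols and have no logarithm. The relations between determinants, random walk loops and Brownian loops are classical~\cite{LeJ,LTF}. For the discrete Laplacian, whose symbol has the same type of zero, expansions up to $o(1)$ are known in polygonal domains adapted to the lattice~\cite{DD,Ken,IK,Gre}. We are not aware of one for curved boundaries, and we obtain an averaged one as a by-product.

\section{Model and results}

\subsection{Pinned charge configuration}

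Let $\Lambda\subset\C$ be any lattice whose cells have area $1$. Up to a rotation, $\Lambda=(\Im\tau)^{-1/2}(\Z+\tau\Z)$ with $\Im\tau>0$.

\begin{assumption}[\textbf{The holes}]\label{as:H}\mbox{}\\
The set $H$ is open, bounded, has a smooth boundary, and satisfies $\overline H\subset D\big(0,\sqrt{1+|H|/\pi}\big)$.
\end{assumption}

The set $H$ may be disconnected, and its components need not be small, convex or simply connected. The inclusion only says that the holes stay away from the outer edge of the droplet.

\begin{definition}[\textbf{Lattice filling}]\label{def:fill}\mbox{}\\
For $u\in\C/\Lambda$ and $R=\sqrt{N/\pi}$ let
$$S=(\Lambda+u)\cap RH,\qquad M=\#S,$$
and let $\bw$ list the points of $R^{-1}S$. We write $\E$ for the uniform average over $u$.
\end{definition}

We next identify the electrostatic part of $F_N$. Set
$$\cH_N(\bw)=\frac N2\sum_k|w_k|^2-\sum_{j<k}\log|w_j-w_k|,\qquad E_0(J)=\frac38J^2-\frac{J^2}4\log\frac JN .$$
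The first quantity is the energy of the pinned charges. The second is the mean-field energy of $J$ particles without pinned charges. We show in Lemma~\ref{lem:MF} that
\begin{equation}\label{eq:EMF}
\Eel=E_0(N+M)-\cH_N(\bw)+W(\bw),
\end{equation}
where $W$ is the jellium energy of the pinned charges together with the region that screens them. For the infinite lattice, this energy per point is given by Kronecker's limit formula (see e.g.~\cite{SS}):
\begin{equation}\label{eq:eN}
e_N=-\frac14\log(2\pi N)-\frac{s_0}2,\qquad s_0=\log\big(\sqrt{2\Im\tau}\,|\eta(\tau)|^2\big),
\end{equation}
with $\eta$ the Dedekind function. Replacing $W$ by its bulk value gives the explicit normalization
\begin{equation}\label{eq:Fsharp}
F^\sharp_N=F_N-\big(E_0(N+M)-\cH_N(\bw)+Me_N\big).
\end{equation}
Thus $F_N^\sharp=\FC_N+W-Me_N$. Finally, define the surface tension
\begin{equation}\label{eq:sigma}
\sigma(n)=\frac1{4\pi^2}\sum_{x\in\Lambda\setminus\{0\}}\frac{|x\cdot n|}{|x|^4}.
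\end{equation}

\subsection{Main results}

Let $\zeta_H(s)=\sum_j\lambda_j^{-s}$, where the $\lambda_j$ are the Dirichlet eigenvalues of $-\Delta$ in $H$, and let $\log\detz\Delta_H=-\zeta_H'(0)$.

\begin{theorem}[\textbf{Free energy with smooth holes}]\label{thm:main}\mbox{}\\
There is a constant $\kappa_\Lambda$, depending only on $\Lambda$, such that under Assumption~\ref{as:H}, as $N\to\infty$,
\begin{multline}\label{eq:main}
\E F_N^\sharp=\FG_N+\frac1{24}\log\Big(1+\frac{|H|}\pi\Big)-\frac12\sqrt{\frac N\pi}\int_{\partial H}\sigma(n)\,ds\\
+\frac{\chi(H)}{12}\log N-\frac12\log\detz\Delta_H+\kappa_\Lambda\,\chi(H)+o(1).
\end{multline}
\end{theorem}

\begin{remark}[Topological term]\mbox{}\\
With $p$ simply connected holes, the total coefficient of $\log N$ in~\eqref{eq:main} is $(2p-5)/24$, whereas~\eqref{eq:ZW} gives $-(p+5)/24$.

The average over $u$ smooths out lattice-point effects along $\partial H$, which we expect to be much larger than $\log N$ for a fixed $u$. For curved boundaries we do not expand the purely electrostatic difference $W-Me_N$ between $F_N^\sharp$ and $\FC_N$.\hfill$\diamond$
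\end{remark}

For a square we can dispense with the average and also treat $\FC_N$ itself, as defined in~\cite{Rou}.

\begin{theorem}[\textbf{A square hole}]\label{thm:square}\mbox{}\\
Pin the charges at the centers of $L\times L$ square cells of area $\pi/N$ which tile a square. Assume that $L^2/N\to c>0$ and that the square stays in a compact subset of $D(0,\sqrt{1+c})$. Then, for a universal constant $b$,
\begin{equation}\label{eq:square}
\FC_N=\FG_N+bL+\frac18\log N+O(1).
\end{equation}
\end{theorem}

\begin{remark}[Failure of the conjectured expansion]\mbox{}\\
The total coefficient of $\log N$ in~\eqref{eq:square} is $-1/12$, instead of the value $-1/4$ expected in~\cite[Remark~2.7]{Rou}. So~\eqref{eq:ZW} is false for this model, whatever the value of $b$. Corners do not explain the discrepancy. With the corner correction of Cardy and Peschel~\cite{CP}, a free field would contribute $-\frac1{16}\log N$ in place of $+\frac18\log N$.\hfill$\diamond$
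\end{remark}

Both theorems rest on a limit theorem for Toeplitz determinants. Let $\varepsilon(m)=1$ for $m\in2\Lambda$ and $\varepsilon(m)=-1$ for the other $m\in\Lambda$, and put
\begin{equation}\label{eq:T}
T(m)=\varepsilon(m)e^{-\pi|m|^2/2},\qquad T_S=\big(T(x-y)\big)_{x,y\in S}.
\end{equation}

\begin{theorem}[\textbf{Gram determinant of a von Neumann lattice}]\label{thm:det}\mbox{}\\
Let $H$ be bounded and open with smooth boundary, and let $S=(\Lambda+u)\cap RH$. As $R\to\infty$,
\begin{equation}\label{eq:det}
\E\log\det T_S=s_0|H|R^2+R\int_{\partial H}\sigma(n)\,ds-\frac{\chi(H)}3\log R+\log\detz\Delta_H+\kappa'_\Lambda\,\chi(H)+o(1).
\end{equation}
If $\Lambda=\Z^2$ and $S=\{1,\dots,L\}^2$, then $\log\det T_S=s_0L^2+4\sigma(1)L-\frac12\log L+O(1)$.

Formula~\eqref{eq:det} also holds if $\Lambda=\Z^2$ and $T$ is the discrete Laplacian, with symbol $4-2\cos\theta_1-2\cos\theta_2$. In that case $s_0$ and $\sigma(n)$ are replaced by $s(0)$ and $\frac14\sum_x|x\cdot n|\,s(x)^2$, where the $s(x)$ are the Fourier coefficients of the logarithm of the symbol, and $\kappa'_\Lambda$ by another constant.
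\end{theorem}

The paper is organized as follows:
\begin{itemize}
\item Section~\ref{sec:MF} deals with the mean-field energy. It is needed only for Theorem~\ref{thm:square}.
\item Section~\ref{sec:loops} reduces the free energy to $\det T_S$ and constructs the loop measure.
\item Section~\ref{sec:proofs} computes the mass of the loops contained in the holes, and proves the three theorems.
\item Appendix~\ref{app} collects classical formulae for the Ginibre ensemble and for the symbol of $T$.
\end{itemize}

\section{Mean-field considerations}\label{sec:MF}

Let $\nu=\sum_k\delta_{w_k}$ and $D(\mu,\mu')=-\iint\log|x-y|\,d\mu(x)\,d\mu'(y)$. The mean-field energy is the minimum of
$$\frac N2\int|x|^2d\mu+D(\mu,\nu)+\frac12D(\mu,\mu)$$
over positive measures $\mu$ of mass $N$.

The \emph{screening region} of $\bw$~\cite{LRY,Rou} is the set $\Omega$ such that, with $\rho=\frac N\pi\1_\Omega$, the potential $\varphi=-\log|\cdot|\star(\nu-\rho)$ is nonnegative and vanishes outside $\Omega$. We define $W=\frac12D(\nu-\rho,\nu-\rho)$, omitting the infinite self-energies of the point charges.

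\begin{lemma}[\textbf{The mean-field energy}]\label{lem:MF}\mbox{}\\
If $\Omega\subset D(0,\sqrt{1+M/N})$, then~\eqref{eq:EMF} holds.
\end{lemma}

\begin{proof}
Let $\mu_0$ have density $N/\pi$ on this disk. By~\cite[Theorem~3.1(i)]{Rou} the minimizer is $\mu=\mu_0-\rho$. Since $\varphi=0$ on the support of $\mu$, we have $D(\mu,\nu)=D(\mu,\rho)$. Hence
$$\Eel=E_0(N+M)-\frac N2\int|x|^2\rho-\frac12D(\rho,\rho).$$
From $-\Delta\varphi=2\pi(\nu-\rho)$ we get
$$\frac N2\int|x|^2d(\nu-\rho)=-\frac N\pi\int\varphi=-D(\rho,\nu-\rho).$$
Expanding $\cH_N(\bw)$ around $\rho$ therefore gives $\cH_N(\bw)=\frac N2\int|x|^2\rho+\frac12D(\rho,\rho)+W$.
\end{proof}

\begin{proposition}[\textbf{Screening a square}]\label{pro:W}\mbox{}\\
In the setting of Theorem~\ref{thm:square}, $\Omega$ lies within distance $O(N^{-1/2})$ of the square, and $W=Me_N-4mL+O(1)$ for a universal constant $m$.
\end{proposition}

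\begin{proof}
\emph{Step 1: a variational formula.} Rescale so that the square is $A=[0,L]^2$ and the background has density $1$. This leaves $W-Me_N$ unchanged. Spread each charge uniformly over a disk of radius $1/4$, and now call $\nu$ the resulting density. Let $\nu_{\rm p}$ be its periodic extension, and $\varphi_{\rm p}$ a periodic solution of $-\Delta\varphi_{\rm p}=2\pi(\nu_{\rm p}-1)$.

The maximizer of
$$I(\varphi)=\int\varphi\,(\nu-1)-\frac1{4\pi}\int|\nabla\varphi|^2$$
over $\varphi\ge0$ solves $-\Delta\varphi=2\pi(\nu-\1_{\varphi>0})$. It is positive on the small disks, where $\nu>1$. By Newton's theorem $\{\varphi>0\}$ is the screening region, and spreading the charges changes $W$ and $Me_N$ by the same amount. By symmetry, $\varphi_{\rm p}$ has zero normal derivative on the boundary of each cell. Completing the square in each cell gives
$$W-Me_N=-\min_{\varphi\ge0}\cM(\varphi),\qquad \cM(\varphi)=\frac1{4\pi}\int_A|\nabla(\varphi-\varphi_{\rm p})|^2+\int_{A^c}\Big(\varphi+\frac{|\nabla\varphi|^2}{4\pi}\Big).$$

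Choose $C$ with $\varphi_{\rm p}+C\ge0$, and then $C'$ large. The function equal to $\varphi_{\rm p}+C$ in $A$ and to $\min\{\varphi_{\rm p}+C,\pi(C'-\operatorname{dist}(\cdot,A))_+^2\}$ outside $A$ is a nonnegative supersolution of the obstacle problem. This proves the claim on $\Omega$.

\emph{Step 2: one column.} Let $m_d$ be the minimum of the same functional on the column $(0,1)\times(-\infty,d)$, with free boundary conditions, the part $0<y<d$ playing the role of $A$. The sequence $m_d$ is nondecreasing and bounded. Call $m$ its limit.

Take a minimizer $\varphi_d$ symmetric about $x=1/2$, extend it periodically in $x$, and write $v=\varphi_d-\varphi_{\rm p}$ for $0<y<d$. Since $|\Delta v|\le2\pi$ and the energy is bounded, $|\nabla v|\le C$ for $1\le y\le d$. For $1\le k<d$ let $E_k$ be the integral of $|\nabla v|^2$ over the part $k<y<d$ of the column, and let $\epsilon_k=E_k-E_{k+1}$, with $E_d=0$. Morrey's inequality in $W^{1,9/4}$ bounds the oscillation of $v$ on the cell $k<y<k+1$ by $C\epsilon_k^{4/9}$.

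On that cell, interpolate linearly between $v$ and its supremum over the cell, and continue with this constant value for $y>k+1$. The constraint $\varphi_{\rm p}+v\ge0$ is preserved, and the new energy in $y>k$ is at most $C\epsilon_k^{8/9}$. By minimality $E_k\le C(E_k-E_{k+1})^{8/9}$, whence $E_k\le Ck^{-8}$.

For $k=d-1$ this competitor extends to any depth at no cost. Summing the oscillations as well, we obtain
\begin{equation}\label{eq:col}
0\le m-m_d\le Cd^{-7},\qquad |v-c_d|\le Cy^{-2}\quad(1\le y\le d),
\end{equation}
for some constants $c_d$ bounded in $d$.

\emph{Step 3: the square.} To the $i$-th cell along each side of $A$ attach a column of depth $\min(i,L+1-i)-1$. These $4L$ columns are disjoint and the integrand of $\cM$ is nonnegative. So~\eqref{eq:col} gives $\min\cM\ge4mL-C$.

For the converse take $d=\lceil L/2\rceil$ and a cutoff $0\le\psi\le1$ such that:
\begin{itemize}
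\item $\psi=1$ on $\{x\ge1,\ y\le x/2\}$, and $\psi=0$ on $\{x\le0\}\cup\{y\ge1,\ x\le y/2\}$;
\item $\psi(x,y)+\psi(y,x)=1$ on $[0,\infty)^2\setminus[0,1]^2$;
\item $|\nabla\psi|\le C(1+x_++y_+)^{-1}$.
\end{itemize}
On $\{x,y\le L/2\}$ use the trial function $\psi(x,y)\varphi_d(x,y)+\psi(y,x)\varphi_d(y,x)$, and extend it by reflections. The regions where $\psi=1$ cost at most $4Lm_d$ in total. The sectors $x/2<y<2x$ cost $O(1)$, by~\eqref{eq:col} and the bound on $E_k$. The corner cells and the outer parts of the columns adjacent to them also cost $O(1)$. Hence $\min\cM\le4mL+C$.
\end{proof}

\section{From the plasma to a gas of loops}\label{sec:loops}

\subsection{The exact formula}

Write $\ell=\pm e$ for a pair of opposite primitive vectors of $\Lambda$, which we call a \emph{direction}, and let $q=q_\ell=e^{-\pi|e|^2/2}$. Then $T(ke)=(-1)^kq^{k^2}$. Let $\sL_\ell$ be the convolution along $\ell$ with these coefficients. By Jacobi's triple product, its symbol is
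\begin{equation}\label{eq:theta}
\vartheta_\ell(\alpha)=\prod_{n\ge1}(1-q^{2n})\,|1-q^{2n-1}e^{\i\alpha}|^2\ \ge\ \vartheta_\ell(0)+c_\ell|1-e^{\i\alpha}|^2,\qquad c_\ell>0.
\end{equation}
Every nonzero lattice vector belongs to exactly one direction, and $\sum_mT(m)=0$ by Lemma~\ref{lem:symbol}. Therefore
\begin{equation}\label{eq:lines}
T=1-\sum_\ell(1-\sL_\ell),\qquad p_\ell:=1-\vartheta_\ell(0)\in(0,1),\qquad\sum_\ell p_\ell=1 .
\end{equation}

An \emph{interval} is a set of consecutive lattice points on a line. Let $\Tt_S$ be obtained from $T_S$ by setting to zero the entries $(x,y)$ such that the interval from $x$ to $y$ is not contained in $S$. Then
$$\Tt_S=1-\sum_\ell(1-\sL^S_\ell),$$
where $\sL^S_\ell$ is the direct sum of the restrictions $\sL_I$ of $\sL_\ell$ to the maximal intervals $I\subset S$ of direction $\ell$. If $S$ is the set of lattice points of a convex set, then $\Tt_S=T_S$.

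\begin{lemma}[\textbf{Spectral bounds}]\label{lem:spec}\mbox{}\\
If $\diam S\le C_0R$ with $R\ge1$, the spectra of $T_S$ and $\Tt_S$ lie in $[cR^{-2},C]$.
\end{lemma}

\begin{proof}
The upper bound follows from $\sum|T(m)|<\infty$. Let $f$ be supported in $S$. Apply~\eqref{eq:theta} to $f$ in the case of $T_S$, and to its restrictions to maximal intervals in the case of $\Tt_S$. By~\eqref{eq:lines}, both quadratic forms are at least $c_\ell\|f-f(\cdot+e)\|^2$, for any fixed $\ell=\pm e$. The one-dimensional Poincar\'e inequality concludes the proof.
\end{proof}

\begin{lemma}[\textbf{Reduction to a Toeplitz determinant}]\label{lem:exact}\mbox{}\\
In the setting of Theorem~\ref{thm:main}, uniformly in $u$, and in that of Theorem~\ref{thm:square},
\begin{equation}\label{eq:exact}
F_N^\sharp=\FG_N+\frac1{24}\log\Big(1+\frac MN\Big)-\frac12\big(\log\det T_S-Ms_0\big)+o(1).
\end{equation}
\end{lemma}

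\begin{proof}
Let $J=N+M$. The $M$-point correlation function of the Ginibre ensemble with $J$ particles is the determinant of the kernel $\cK_J$ in~\eqref{eq:KJ}. As in~\cite{AV,Rou}, this means that
\begin{equation}\label{eq:AV}
\cZ_N(\bw)=\ZG_J\,\frac{N!}{J!}\,e^{2\cH_N(\bw)}\det\big[\cK_J(w_j,w_k)\big].
\end{equation}
For $x=m+u$ and $x'=m'+u$ in $S$,
$$\frac\pi N\cK_\infty\Big(\frac xR,\frac{x'}R\Big)=e^{-\pi|m-m'|^2/2}\,e^{\i\pi\Im(m\overline{m'})}\,e^{\i\pi\Im(m\bar u)}e^{-\i\pi\Im(m'\bar u)} .$$
Moreover $e^{\i\pi\Im(m\overline{m'})}=\varepsilon(m)\varepsilon(m')\varepsilon(m-m')$. So the matrix $\frac\pi N\cK_\infty(w_j,w_k)$ is unitarily conjugate to $T_S$.

The matrix $\frac\pi N(\cK_\infty-\cK_J)(w_j,w_k)$ is positive semidefinite. Its $k$-th diagonal entry is the probability that a Poisson variable of mean $N|w_k|^2$ is at least $J$. By assumption $N|w_k|^2\le(1-\delta)J$ for some $\delta>0$ and large $N$, so the trace is exponentially small. By Lemma~\ref{lem:spec}, replacing $\cK_J$ by $\cK_\infty$ changes the logarithm of the determinant by $o(1)$.

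Using~\eqref{eq:Barnes} for $J$ and for $N$ in~\eqref{eq:AV}, we find
$$F_N=\FG_N+E_0(J)-\cH_N(\bw)-\frac M4\log(2\pi N)+\frac1{24}\log\frac JN-\frac12\log\det T_S+o(1).$$
With~\eqref{eq:eN} and~\eqref{eq:Fsharp}, this is~\eqref{eq:exact}.
\end{proof}

\subsection{Summing along lines}

The off-diagonal entries of $T$ have both signs, so $1-T$ is not the transition matrix of a random walk. The next lemma restores positivity.

\begin{lemma}[\textbf{Positivity along a line}]\label{lem:line}\mbox{}\\
There are weights $\omega(I';x,y)$, defined for intervals $I'$ of direction $\ell$ and $x,y\in I'$, such that for every finite interval $I$
\begin{equation}\label{eq:inv}
\sL_I^{-1}(x,y)=\sum_{I':\ x,y\in I'\subset I}\omega(I';x,y).
\end{equation}
They are invariant under translations and under $x\mapsto-x$. They equal $1$ if $I'$ is a single point, and $0<\omega\le Cq^n$ if $I'$ has $n+1\ge2$ points. Moreover
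\begin{equation}\label{eq:detline}
\log\det\sL_I=\sum_{I'\subset I,\ \#I'\ge2}\log\big(1-q^{2(\#I'-1)}\big).
\end{equation}
The constant $C$ depends only on $\Lambda$.
\end{lemma}

\begin{proof}
Let $d_n=\prod_{k=1}^n(1-q^{2k})$ and $\binom nj_*=d_n/(d_jd_{n-j})$. The monic orthogonal polynomials for the weight $\vartheta_\ell$ on the circle are the Rogers--Szeg\H{o} polynomials
$$\sum_{j=0}^nq^j\binom nj_*z^{n-j},$$
and their squared norms are $d_n$; see~\cite[Example~1.6.5]{Sim}, with $z$ changed to $-z$. Hence $\det\sL_I=\prod_{n<\#I}d_n$, which is~\eqref{eq:detline}.

Identify the line with $\Z$. The expansion of the inverse Gram matrix in orthogonal polynomials reads
$$\sL_{[a,b]}^{-1}(x,y)=\sum_{b'=\max(x,y)}^bf_{b'-a}(b'-x,b'-y),\qquad f_n(j,j')=\frac{q^{j+j'}}{d_n}\binom nj_*\binom n{j'}_* .$$
Set $f_n(j,j')=0$ for $n<\max(j,j')$. Telescoping in $a$ gives~\eqref{eq:inv} with
$$\omega([a',b'];x,y)=(f_n-f_{n-1})(j,j'),\qquad n=b'-a',\quad j=b'-x,\quad j'=b'-y .$$
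For $n\ge1$,
$$\frac{f_{n-1}(j,j')}{f_n(j,j')}=\frac{(1-q^{2(n-j)})(1-q^{2(n-j')})}{1-q^{2n}}\in\big[1-q^{2(n-j)}-q^{2(n-j')},\,1\big).$$
Since $f_n(j,j')\le q^{j+j'}d_\infty^{-3}$, we get $0<\omega\le2d_\infty^{-3}q^n$, and $d_\infty$ is bounded below uniformly in $\ell$. The weights are determined by~\eqref{eq:inv}, so they inherit the symmetries of $\sL_\ell$.
\end{proof}

A \emph{step} of direction $\ell$ is a triple $(I';x,y)$ with $\#I'\ge2$. It goes from $x$ to $y$, \emph{sweeps} $I'$, and has weight $\omega(I';x,y)$. By~\eqref{eq:inv}, the matrix $\sR_\ell=(\sL_\ell^S)^{-1}-1$ is the sum of the weights of the steps that sweep a subset of $S$. Letting $I$ increase to the whole line shows that the steps from a given point have Fourier transform $1/\vartheta_\ell-1$. In particular their total weight is $p_\ell/(1-p_\ell)$.

\subsection{The loop measure}

We describe loops by the finite set $K\ni0$ that they sweep.

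\begin{definition}[\textbf{Diffusive loop measure}]\label{def:mu}\mbox{}\\
A \emph{block} is a random pair $(K,X)$, where $K\subset\Lambda$ is finite and $0,X\in K$. We assume that $\diam K$ has an exponential moment, that $X$ is centered with covariance $v\,\mathrm{Id}$, $v>0$, and that the differences of the possible values of $X$ generate $\Lambda$.

Concatenate $n$ independent blocks, each starting at the endpoint of the previous one. Let $\pi_n$ be the probability of ending at $0$, and let $K_n$ be the union of the $n$ sets, conditioned on this event. A measure on finite sets is \emph{diffusive} if it has the form
$$\mu=\mu_0+\sum_{n\ge1}\frac{\pi_n}n\,\mathrm{Law}(K_n),$$
where $\mu_0\ge0$ and $\int e^{\delta\diam K}d\mu_0<\infty$ for some $\delta>0$.
\end{definition}

\begin{proposition}[\textbf{Loop representation}]\label{pro:loops}\mbox{}\\
There is a diffusive measure $\mu$, invariant under $K\mapsto-K$ up to translations, such that for every finite $S\subset\Lambda+u$
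\begin{equation}\label{eq:loops}
-\log\det\Tt_S=\int\#\{x\in\Lambda+u:\ x+K\subset S\}\,d\mu(K).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: an identity of Ihara--Bass type.} Only finitely many $\sR_\ell$ are nonzero. Index by their directions the matrix of matrices $\sB=(\sR_\ell\1_{\ell\ne\ell'})_{\ell,\ell'}$. Since $\sR_\ell=(1+\sR_\ell)(1-\sL^S_\ell)$, the $(\ell,\ell')$ entry of $1-\sB$ is
$$(1+\sR_\ell)\big[\delta_{\ell\ell'}-(1-\sL_\ell^S)\big].$$
The matrix formed by the brackets has determinant $\det\big(1-\sum_\ell(1-\sL^S_\ell)\big)=\det\Tt_S$. Hence
\begin{equation}\label{eq:Bass}
\det\Tt_S=\det(1-\sB)\prod_\ell\det\sL^S_\ell .
\end{equation}

\emph{Step 2: a Markov chain.} From the state $(x,\ell)$, make a step of direction $\ell$ with probability $\omega\,(1-p_\ell)/p_\ell$. Then choose a new direction $\ell'\ne\ell$ with probability $p_{\ell'}/(1-p_\ell)$. By~\eqref{eq:lines} this defines a Markov chain, with transition probabilities $\omega\,p_{\ell'}/p_\ell$. So $\sB$ is conjugate, by a diagonal matrix, to the transition matrix of this chain killed when a step sweeps a point outside $S$. All row sums of the latter are less than $1$, and therefore $-\log\det(1-\sB)=\sum_n\Tr\sB^n/n$.

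Call a \emph{word} a nonempty sequence of steps in which consecutive directions differ. Fix a direction $\ell_0$. A block is a step of direction $\ell_0$ followed by a word that avoids $\ell_0$, that is, an excursion of the chain between two visits to $\ell_0$. Its probability is the product of the weights of its steps, because the ratios $p_{\ell'}/p_\ell$ telescope.

After a step of any other direction, the chain chooses $\ell_0$ with probability at least $p_{\ell_0}$. The length swept by the next step has a uniformly bounded exponential moment, by Lemma~\ref{lem:line}. So the total length of a block has an exponential moment. In particular, the words avoiding $\ell_0$ have finite total weight, even after multiplication by $e^{\delta\cdot\text{length}}$ for small $\delta$.

Taking the Schur complement of $1-\sB$ with respect to $\ell_0$ splits $-\log\det(1-\sB)$ in two. One part is the sum over closed sequences of $n$ blocks, with weight $1/n$. The other is a sum over closed words that avoid $\ell_0$. Put the latter in $\mu_0$, together with the intervals that come from~\eqref{eq:detline}, with weights $-\log(1-q^{2n})$. Then~\eqref{eq:Bass} becomes~\eqref{eq:loops}. The symmetry of $\mu$ follows from that of the weights.

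\emph{Step 3: the law of $X$.} Let $\ell_0=\pm e_0$ and complete $e_0$ to a basis $(e_0,e_1)$ of $\Lambda$. Blocks with two steps reach every point of $\Z e_0+\Z e_1=\Lambda$.

To find the covariance, work in Fourier variables, with $P_\ell=1-\vartheta_\ell$ and $P'=\sum_{\ell\ne\ell_0}P_\ell$. Let $U$ be the transform of the words avoiding $\ell_0$, and $U_\ell$ that of the ones starting with direction $\ell$. Then
$$U_\ell=\frac{P_\ell}{1-P_\ell}(1+U-U_\ell).$$
This gives $U_\ell=P_\ell(1+U)$ and $U=P'/(1-P')$. The characteristic function $\phi=UP_{\ell_0}/(1-P_{\ell_0})$ of $X$ thus satisfies
$$1-\phi=\frac{a}{(1-P_{\ell_0})(1-P')},$$
where $a=1-P_{\ell_0}-P'$ is the symbol of $T$. At the origin the denominator equals $(1-p_{\ell_0})p_{\ell_0}>0$, and $a(k)=c|k|^2+O(|k|^4)$ by Lemma~\ref{lem:symbol}. So $X$ is centered, with isotropic nondegenerate covariance.
\end{proof}

\section{Proofs of the expansions}\label{sec:proofs}

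For a compact set $K\ni0$ let
$$\Phi(K)=\big|\{x\in\C:\ x+K\subset H\}\big| .$$
Averaging~\eqref{eq:loops} over $u$ gives
\begin{equation}\label{eq:avg}
-\E\log\det\Tt_S=R^2\int\Phi(K/R)\,d\mu(K).
\end{equation}

\subsection{Small loops}

Let $h_K(n)=\max_{y\in K}y\cdot n$ and $\cB(K)=\int_{\partial H}h_K(n)\,ds$, where $n$ is the outer normal.

\begin{lemma}[\textbf{Fitting a small set in the holes}]\label{lem:geo}\mbox{}\\
If $H$ is smooth, then with $\cQ(K)=\chi(H)\,|\conv K|$,
\begin{equation}\label{eq:geo}
\big|\Phi(K)-|H|+\cB(K)-\cQ(K)\big|\le C(\diam K)^{5/2}.
\end{equation}
If $H$ is the unit square, the same holds with $\cQ(K)=l_1l_2$, where $l_1,l_2$ are the widths of $K$ along the axes.
\end{lemma}

\begin{proof}
For the square, $\Phi(K)=(1-l_1)_+(1-l_2)_+$ and $\cB(K)=l_1+l_2$.

In the smooth case we may assume that $d=\diam K$ is small. Let $\gamma(s)$ parametrize $\partial H$ by arc length, with $H$ on the left. Let $t$ be the unit tangent, $\theta(s)$ the angle of $n$, and $\kappa=\theta'$ the curvature. Near the boundary write $x=\gamma(s)-rn(s)$, so that $dx=(1-\kappa r)\,dr\,ds$.

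For $y\in K$ and $0\le r\le2d$, the signed distance from $x+y$ to $\partial H$ is
$$-r+y\cdot n+\frac\kappa2(y\cdot t)^2+O(d^3).$$
Thus, up to an error $O(d^3)$ in $r$, the condition $x+K\subset H$ reads
$$r>r_K(s):=\max_{y\in K}\Big(y\cdot n+\frac\kappa2(y\cdot t)^2\Big).$$
Let $y_*$ maximize $y\cdot n$ over $K$, and write $r_K=h_K(n)+\frac\kappa2(y_*\cdot t)^2+g(s)$, where $g\ge0$. Then
$$|H|-\Phi(K)=\cB(K)-\frac12\int_{\partial H}\big(h_K^2-(y_*\cdot t)^2\big)\kappa\,ds+\int_{\partial H}g\,ds+O(d^3).$$
For all but countably many angles, $y_*\cdot t=dh_K/d\theta$. The map $\theta$ has total degree $\chi(H)$. So the second term equals
$$-\frac{\chi(H)}2\int_0^{2\pi}\big(h_K^2-h_K'^{\,2}\big)\,d\theta=-\chi(H)\,|\conv K| .$$

It remains to bound $\int g$. With $\epsilon=|\kappa|d$, we have $\frac\kappa2\big((y\cdot t)^2-(y_*\cdot t)^2\big)\le\epsilon\,|(y-y_*)\cdot t|$. Hence
$$g\le h_K(n+\epsilon t)+h_K(n-\epsilon t)-2h_K(n)\le\epsilon\,|y_+-y_-|\le\epsilon\,\lambda_K([\theta-\epsilon,\theta+\epsilon]).$$
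Here $y_\pm$ maximizes $y\cdot(n\pm\epsilon t)$, and $\lambda_K$ is the arc length of $\partial\conv K$, seen as a measure on normal angles. Its mass is at most $\pi d$. By Fubini's theorem, it suffices to show that, uniformly in $\alpha$,
\begin{equation}\label{eq:sub}
\int_{\partial H}|\kappa|\,\1_{|\theta-\alpha|\le\delta}\,ds\le C\sqrt\delta ,
\end{equation}
and to take $\delta=Cd$.

Let $G$ be the odd $2\pi$-periodic function with $G'=\1_{[-\delta,\delta]}-\delta/\pi$, so that $|G|\le\delta$. Integrating by parts,
$$\int_{\partial H}\kappa^2\1_{|\theta-\alpha|\le\delta}\,ds=\frac\delta\pi\int_{\partial H}\kappa^2ds-\int_{\partial H}\kappa'\,G(\theta-\alpha)\,ds\le C\delta .$$
The Cauchy--Schwarz inequality gives~\eqref{eq:sub}.
\end{proof}

The same lemma allows us to pass from $\Tt_S$ to $T_S$.

\begin{lemma}[\textbf{Non-convexity is negligible}]\label{lem:convex}\mbox{}\\
For smooth $H$, $\ \E\,|\log\det T_S-\log\det\Tt_S|\to0$ as $R\to\infty$.
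\end{lemma}

\begin{proof}
Call a pair $(x,x+m)$ of points of $S$ \emph{bad} if the interval joining them leaves $S$. The set $\{0,m/R\}$ and the segment $[0,m/R]$ have the same convex hull. By~\eqref{eq:geo}, the mean number of bad pairs with a given $m$ is at most
$$R^2\big(\Phi(\{0,m/R\})-\Phi([0,m/R])\big)\le C|m|^{5/2}R^{-1/2}.$$
The entries of $T_S-\Tt_S$ with $|m|>\log R$ form a matrix of norm $O(e^{-\log^2R})$. By Lemma~\ref{lem:spec}, they change the logarithm of the determinant by $o(1)$. The remaining entries form a matrix whose rank $r$ satisfies $\E r\le CR^{-1/2}(\log R)^{9/2}$. By Lemma~\ref{lem:spec} again, they change it by at most $Cr\log R$.
\end{proof}

\subsection{Large loops}

Let $\br$ be the range of a standard planar Brownian bridge of duration $1$, and let $d_{\rm H}$ be the Hausdorff distance. We use the local limit theorem (see e.g.~\cite[Chapter~2]{LL}): the law of a sum of $n$ copies of $X$ differs from the corresponding Gaussian density by $O(n^{-3/2})$, uniformly on $\Lambda$. In particular
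\begin{equation}\label{eq:pin}
\pi_n=\frac1{2\pi vn}+O(n^{-3/2}).
\end{equation}
In Lemma~\ref{lem:couple} and Proposition~\ref{pro:mass}, $\mathbf E$ denotes expectation over the loops.

\begin{lemma}[\textbf{Coupling with a Brownian bridge}]\label{lem:couple}\mbox{}\\
One can couple $K_n$ and $\br$ so that $\mathbf E\,d_{\rm H}\big(K_n/\sqrt{vn},\br\big)^p\le C_p\,n^{-1/25}$ for every $p\ge1$.
\end{lemma}

\begin{proof}
Split the $n$ blocks into $k=\lfloor n^{1/10}\rfloor$ consecutive groups, of sizes comparable to $m=n^{9/10}$. Let $f_j$ be the law of the displacement of the $j$-th group, extended to be constant on lattice cells, and $g_j$ the corresponding Gaussian density. Then $\|f_j-g_j\|_\infty\le Cm^{-3/2}$. The tails beyond distance $\sqrt m\log m$ are negligible, so $\|f_j-g_j\|_1\le Cm^{-1/2}\log^2m$.

Under the conditioning, the first $k-1$ displacements have the law
$$\pi_n^{-1}f_1(\xi_1)\cdots f_{k-1}(\xi_{k-1})\,f_k(-\xi_1-\dots-\xi_{k-1}).$$
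Spread each $\xi_j$ uniformly over its cell. This moves the last argument by $O(k)$, so the last factor can be replaced by $g_k$ with a uniform error $O(km^{-3/2})$. Then replace the other factors by $g_j$, using the $L^1$ bound and $g_k\le C/m$. By~\eqref{eq:pin}, the total variation distance to the increments of a Brownian bridge is
$$O\big(nk\,m^{-3/2}\log^2n\big)=O\big(n^{-1/4}\log^2n\big).$$
Outside an event of this probability, the two paths are within $O(k)$ of each other at the ends of the groups.

The conditioning multiplies probabilities by at most $Cn$. So, except with probability smaller than any power of $n$, both paths move by at most $\sqrt m\log n$ within each group. The normalized distance is then $O(n^{-1/20}\log n)$.

For the same reason, $\diam K_n>\lambda\sqrt n$ has probability at most $Cn\,e^{-c\min(\lambda^2,\lambda\sqrt n)}$. Using this for $\lambda\ge\log n$ shows that the exceptional events contribute $O(n^{-1/4}\log^{p+2}n)$ to the $p$-th moment.
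\end{proof}

\begin{proposition}[\textbf{Mass of the loops inside the holes}]\label{pro:mass}\mbox{}\\
Let $\mu$ be diffusive, and let $H$ be smooth or the unit square. The total mass $|\mu|$ and $\int\diam K\,d\mu$ are finite, and as $R\to\infty$
$$R^2\!\int\Phi(K/R)\,d\mu=|\mu|\,|H|R^2-R\int\cB\,d\mu+2\zeta_H(0)\log R-\log\detz\Delta_H+c+o(1).$$
For smooth $H$, $\zeta_H(0)=\chi(H)/6$ and $c=c_\mu\chi(H)$. For the square, $\zeta_H(0)=1/4$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:couple}, $\mathbf E(\diam K_n)^p\le C_pn^{p/2}$. Together with~\eqref{eq:pin}, this gives the finiteness statements.

Put $\Psi=\Phi-|H|+\cB$. By Lemma~\ref{lem:geo}, with $d=\diam K$,
\begin{equation}\label{eq:dom}
|\Psi|\le C\min(d,d^2),\qquad|\Psi-\cQ|\le Cd^{5/2}.
\end{equation}
Since $\cB$ is homogeneous of degree $1$, we have to expand $R^2\int\Psi(K/R)\,d\mu$. By dominated convergence, the contribution of $\mu_0$ tends to $\int\cQ\,d\mu_0$. With $t_n=vn/R^2$, the rest is $\Sigma_1+\Sigma_2$, where
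$$\Sigma_1=\sum_{t_n\le1}\frac{\pi_n}n\mathbf E\cQ(K_n),\qquad\Sigma_2=\sum_{n\ge1}\frac{\pi_n}nR^2\,\mathbf E\big[\Psi-\1_{t_n\le1}\cQ\big](K_n/R).$$

\emph{The sum $\Sigma_1$.} The functional $\cQ$ is homogeneous of degree $2$, and
$$|\cQ(K)-\cQ(K')|\le C(\diam K+\diam K')\,d_{\rm H}(K,K').$$
By Lemma~\ref{lem:couple} and~\eqref{eq:pin}, the $n$-th term of $\Sigma_1$ is $z/n+O(n^{-1-1/50})$, where $z=\mathbf E\cQ(\br)/(2\pi)$. Hence $\Sigma_1=2z\log R+c_1+o(1)$, with $c_1$ linear in $\cQ$.

\emph{The sum $\Sigma_2$.} For fixed $x$ and $t$, the set $x+\sqrt t\,\br$ almost surely either lies in $H$ or leaves $\overline H$. By Fubini's theorem, $\Phi$ is almost surely continuous at $\sqrt t\,\br$ for the Hausdorff distance. Therefore $\mathbf E\Psi(K_n/R)\to\mathbf E\Psi(\sqrt t\,\br)$ when $t_n\to t$.

Now $\Sigma_2$ is a Riemann sum of mesh $v/R^2$. By~\eqref{eq:dom}, its integrand is bounded by $C\min(t_n^{-3/4},t_n^{-3/2})$. Hence
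$$\Sigma_2\longrightarrow\mathcal I:=\int_0^\infty\mathbf E\big[\Psi-\1_{t\le1}\cQ\big](\sqrt t\,\br)\,\frac{dt}{2\pi t^2}.$$

\emph{Identification of the limit.} The Feynman--Kac formula gives
$$\Theta(t):=\Tr e^{t\Delta_H/2}=\frac{\mathbf E\Phi(\sqrt t\,\br)}{2\pi t}=\frac{|H|}{2\pi t}-\frac{\mathbf E\cB(\br)}{2\pi\sqrt t}+z+O(t^{1/4})\qquad(t\to0).$$
Continue the Mellin transform of $\Theta$ to a neighborhood of $s=0$. The first two terms can be subtracted on all of $(0,\infty)$ without changing the result, and we find
$$2^s\,\Gamma(s)\,\zeta_H(s)=\frac zs+\mathcal I+O(s).$$
Thus $\zeta_H(0)=z$, and $\mathcal I=-\log\detz\Delta_H+z(\log2-\gamma_{\rm E})$, with $\gamma_{\rm E}$ Euler's constant.

The constant term $z$ of the heat trace is $\chi(H)/6$ for smooth domains~\cite{Kac66,MS}, and $1/4$ for the square. In the smooth case $\cQ$ is proportional to $\chi(H)$, and hence so are all the constants above.
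\end{proof}

\subsection{Final calculation}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
We first evaluate $|\mu|$ and $\int\cB\,d\mu$. Let $s(x)$ be the Fourier coefficients of $\log a$. Choose any basis of $\Lambda$, with coordinates $(x_1,x_2)$, and let $l_1,l_2$ be the widths of $K$ in these coordinates. For the parallelogram $S=\{1\le x_1\le L,\ 1\le x_2\le L'\}$, formula~\eqref{eq:loops} reads
\begin{equation}\label{eq:para}
\log\det T_S=-\int(L-l_1)_+(L'-l_2)_+\,d\mu .
\end{equation}
Divide by $L'$ and let $L'\to\infty$. Szeg\H{o}'s first theorem for block Toeplitz matrices gives
$$\int_0^{2\pi}\log D_L(\theta_2)\,\frac{d\theta_2}{2\pi}=-L|\mu|+\int\min(l_1,L)\,d\mu ,$$
where $D_L(\theta_2)$ is the $L\times L$ Toeplitz determinant with symbol $a(\cdot,\theta_2)$.

For $\theta_2\ne0$ this symbol is smooth and positive. Let $\hat s_k(\theta_2)$ be the Fourier coefficients of its logarithm. By the strong Szeg\H{o} theorem~\cite[Chapter~6]{Sim}, $\log D_L-L\hat s_0$ increases to $\sum_{k>0}k|\hat s_k|^2$. Monotone convergence and Parseval's identity yield
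$$|\mu|=-s(0),\qquad\int l_1\,d\mu=\sum_{x_1>0}x_1\,s(x)^2 .$$
The basis was arbitrary. By homogeneity and continuity, we get for every $n$
$$\int\big(h_K(n)+h_K(-n)\big)\,d\mu=\frac12\sum_x|x\cdot n|\,s(x)^2 .$$
The functional $\cB$ is translation invariant, and $\mu$ is symmetric under $K\mapsto-K$. Therefore
$$\int\cB\,d\mu=\int_{\partial H}\frac14\sum_x|x\cdot n|\,s(x)^2\,ds .$$
By Lemma~\ref{lem:symbol}, $s(0)=s_0$ and the last integrand is $\sigma(n)$.

Now~\eqref{eq:det} follows from~\eqref{eq:avg}, Lemma~\ref{lem:convex} and Proposition~\ref{pro:mass}. For the square, the right side of~\eqref{eq:para} with $L'=L$ is $-L^2\int\Phi(K/L)\,d\mu$. We apply Proposition~\ref{pro:mass} with $R=L$.

Finally, the discrete Laplacian equals $8(1-P)$, where $P$ is the transition matrix of the lazy simple random walk. Expanding $-\log\det(1-P)_S=\sum_n\Tr P_S^n/n$ gives the right side of~\eqref{eq:loops} for every finite $S$. Here a block is a single step, and $\mu_0=0$. The factor $8$ adds $\#S\log8$ to the logarithm of the determinant and $\log8$ to $s(0)$. The rest of the argument is unchanged, and Lemma~\ref{lem:convex} is not needed.
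\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\E M=|H|R^2$, and $M/N\to|H|/\pi$ uniformly in $u$. Average~\eqref{eq:exact} over $u$ and insert~\eqref{eq:det} with $R=\sqrt{N/\pi}$. The terms containing $s_0$ cancel. We obtain~\eqref{eq:main} with $\kappa_\Lambda=-\kappa'_\Lambda/2-(\log\pi)/12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
By Proposition~\ref{pro:W}, Lemma~\ref{lem:MF} applies for large $N$, and $\FC_N=F_N^\sharp+4mL+O(1)$. Lemma~\ref{lem:exact} and Theorem~\ref{thm:det} give
$$F_N^\sharp=\FG_N-2\sigma(1)L+\frac14\log L+O(1).$$
Since $L^2/N\to c$, this is~\eqref{eq:square} with $b=4m-2\sigma(1)$.
\end{proof}

\appendix

\section{Classical formulae}\label{app}

\subsection{The Ginibre ensemble}

For $J$ particles in the weight $e^{-N|z|^2}$, the partition function and the correlation kernel are
\begin{equation}\label{eq:KJ}
\ZG_J=\frac{\pi^JJ!\prod_{k<J}k!}{N^{J(J+1)/2}},\qquad\cK_J(z,w)=\frac N\pi e^{-N(|z|^2+|w|^2)/2}\sum_{k<J}\frac{(Nz\bar w)^k}{k!}.
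\end{equation}
The expansion of the Barnes function gives, as $J\to\infty$,
\begin{equation}\label{eq:Barnes}
\log\frac{\ZG_J}{J!}=-2E_0(J)+\frac J2\log\frac{2\pi^3}N-\frac{\log J}{12}+\zeta'(-1)+o(1).
\end{equation}
With Stirling's formula, it follows that $-\frac12\log\ZG_N=E_0(N)+\FG_N+o(1)$.

\subsection{The symbol}

We identify the dual torus with $\C/\Lambda$ and write
$$a(k)=\sum_{m\in\Lambda}T(m)\,e^{2\pi\i\Im(\bar mk)} .$$
This is the squared modulus of the Zak transform of a Gaussian, and the following facts are well known; see e.g.~\cite{Per}.

\begin{lemma}[\textbf{The symbol is a theta function}]\label{lem:symbol}\mbox{}\\
The function $a$ is positive on $\C/\Lambda$ except at $0$, where $a(k)=c|k|^2+O(|k|^4)$ with $c>0$. The Fourier coefficients of $\log a$ are $s(0)=s_0$ and $s(x)=-1/(\pi|x|^2)$ for $x\ne0$.
\end{lemma}

\begin{proof}
Consider the entire function
$$f(z,w)=e^{\pi zw}\sum_mT(m)\,e^{\pi(\bar mz-mw)} .$$
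It satisfies $a(k)=e^{-\pi|k|^2}f(k,\bar k)$ and $\overline{f(z,w)}=f(\bar w,\bar z)$. Shifting the summation index shows that, for $l\in\Lambda$,
$$f(z+l,w)=\varepsilon(l)\,e^{\pi\bar lz+\pi|l|^2/2}f(z,w).$$
The entire functions of $z$ with this transformation law are the multiples of a single odd function $\varsigma$, with simple zeros exactly on $\Lambda$. It is the Weierstrass sigma function times a Gaussian. Hence $a(k)=C|\varsigma(k)|^2e^{-\pi|k|^2}$, and $C>0$ because $a$ has mean $1$.

This gives the behavior at $0$. It also gives $\Delta\log a=4\pi(\delta_0-1)$ on $\C/\Lambda$, which determines $s(x)$ for $x\ne0$.

In terms of Jacobi's odd theta function, with $z=k\sqrt{\Im\tau}$,
$$a=\sqrt{2\Im\tau}\,|\theta_1(z|\tau)|^2e^{-2\pi(\Im z)^2/\Im\tau},$$
the constant being fixed by the mean of $a$. The product formula for $\theta_1$ then gives $s(0)=\log\big(\sqrt{2\Im\tau}\,|\eta(\tau)|^2\big)$.
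\end{proof}

\end{document}
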